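# Computing $q$-expansions on modular curves in quasi-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Merel's universal Fourier expansion to every subgroup $G\subseteq GL_2(\mathbb Z/N\mathbb Z)$ with surjective determinant. This gives an explicit Hecke equivariant map from the dual of the modular symbols for $G$ onto the cusp forms on $X_G$ over $\mathbb Q$. We deduce a probabilistic algorithm for the $q$-expansions of a basis. Its running time is essentially the size of its output for every group of prime level, and for $X_0(N)$, $X_1(N)$ and the Cartan curves of any level. For $X_{ns}^+(p)$ a basis of differentials costs $\tilde O(p^4)$ bit operations.

## 1. Introduction

### 1.1. Motivation

Serre's uniformity problem and Mazur's Program B ask for the rational points on the modular curves $X_G$. Turcas [Tu] has deduced uniformity from the Bombieri–Lang conjecture, but a uniform bound leaves the curves below it to be treated individually. Most methods for doing so start from the $q$-expansions of a basis of cusp forms defined over $\mathbb Q$. These yield equations for the curve [Zy], and they are also used in model-free versions of quadratic Chabauty [LR].

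Assaf [As] computes Hecke operators directly on the modular symbols for $G$. For a general group, however, Hecke eigenvalues are not Fourier coefficients. He identifies two obstacles to recovering the coefficients efficiently: the passage to the much larger space $S_k(\Gamma(N))$, and linear algebra over $\mathbb Q(\zeta_N,\zeta_{\phi(N)})$. This paper removes both.

### 1.2. Main Results

Fix a weight $k\ge2$, on which implied constants may depend. We count bit operations on a random access machine. The notation $\tilde O$ hides powers of $\log(NL)$, where $L$ is the precision. Groups are given by $O(\log N)$ generators.

Write $N=N_0m\ge 2$ with $(N_0,m)=1$, and let

$$G=B_{\mathfrak h}\times G_1,\qquad B_{\mathfrak h}=\left\{\begin{pmatrix}a&b\\0&d\end{pmatrix}\in GL_2(\mathbb Z/N_0\mathbb Z): a\in\mathfrak h\right\}.$$

Here $\mathfrak h\subseteq(\mathbb Z/N_0\mathbb Z)^\times$ is a subgroup, and $G_1\subseteq GL_2(\mathbb Z/m\mathbb Z)$ is any subgroup with surjective determinant. **Taking $N_0=1$ gives an arbitrary group with surjective determinant.** The Borel factor is separated only because it can be treated more cheaply.

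Let $I$ be the index of $G$, and let $\Gamma\subseteq SL_2(\mathbb Z)$ be its congruence subgroup. Let $S_k(G)$ be the $\mathbb Q$-structure on $S_k(\Gamma)$ defined by $G$. Put

$$\zeta=e^{2\pi i/m},\qquad q=e^{2\pi iz/m},\qquad u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \delta_d=\begin{pmatrix}1&0\\0&d\end{pmatrix}.$$

For each unit $d$ modulo $m$, choose $\gamma_d\in SL_2(\mathbb Z/m\mathbb Z)$ with $\gamma_d\delta_d\in G_1$.

**Theorem 1.2.1** (Theorems 4.3.2 and 5.2.1). *Let $x$ be an integral cuspidal modular symbol for the group $\Gamma'$ of §2.1. For every homomorphism $\psi:\mathbb M_k(\Gamma)\to\mathbb Z$, the series*

$$\Phi(\psi)=\sum_{n\ge1}\Bigg(\sum_{d\in(\mathbb Z/m\mathbb Z)^\times}\ \sum_{b \bmod m}\zeta^{-db}\,\psi(\gamma_dT_nu^bx)\Bigg)q^n$$

*lies in $S_k(G)$. The map $\Phi$ commutes with the Hecke operators of $G$ of index prime to $m$. One can choose $x$ to be a combination of $O(\log^6N)$ paths, described by integers of size $N^{O(1)}$, so that these forms span $S_k(G)$.*

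The complexity of the resulting algorithm depends on one invariant of the group.

**Definition 1.2.2.** Let $s=s(G_1)$ be the average order of the stabilizer in $G_1$ of a primitive vector of $(\mathbb Z/m\mathbb Z)^2$.

The algorithms below always return forms in $S_k(G)$, with coefficients in $\mathbb Z[\zeta]$ of size $(NL)^{O(1)}$. With probability at least $9/10$, these forms are a basis.

**Theorem 1.2.3** (Corollary 6.1.3). *There is an algorithm that computes a basis of $S_k(G)$, with enough Fourier coefficients to determine each form, in time $\tilde O(s^2I^2)$.*

**Theorem 1.2.4** (Theorem 6.2.1). *Let $G\subseteq GL_2(\mathbb Z/N\mathbb Z)$ have surjective determinant. There is an algorithm that computes the first $L$ coefficients of a basis of $S_k(G)$ in time $\tilde O(s(G)^2I^2+INL)$.*

A basis has about $I$ elements, and each is determined by about $I$ integers. The first $L$ coefficients of a basis occupy about $I\phi(N)L$ integers. So both bounds are quasi-linear in the output when $s$ is bounded.

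**Corollary 1.2.5** (§7.1). *For every subgroup of $GL_2(\mathbb F_p)$ with surjective determinant, taken up to conjugacy, a basis of cusp forms over $\mathbb Q$ can be computed in time $\tilde O(I^2)$.*

| Curve | $s$ | Time for a basis |
|---|---|---|
| $X_0(N)$ | $1$ | $\tilde O(N^2)$ |
| $X_1(N)$ | $1$ | $\tilde O(N^4)$ |
| $X_{ns}^+(p)$, $X_s^+(p)$ | $\le6$ | $\tilde O(p^4)$ |
| $X_{S_4}(p)$ | $\le24$ | $\tilde O(p^6)$ |
| Cartan curves of any level, and their fibre products with $X_0(N_0)$ | $N^{o(1)}$ | $I^{2+o(1)}$ |

**Remark 1.2.6.** We prove nothing about rational points. At composite level there are groups for which $s$ is large, for instance those with an entangled Borel part, and for these our bound is polynomial but not quasi-linear. Certifying that the output is a basis requires a rank computation, which is not included in the stated times. The algorithms have not been implemented.

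### 1.3. Related Literature

For $m=1$, the formula for $\Phi$ is Merel's [Me]. The classical groups can also be treated by trace formulas; see the survey [B+].

For general $G$, Box [Bo] uses twists of newforms, along the lines proposed in [As]. The closest earlier work is Zywina's algorithm [Zy]. It takes traces over $G$ of products of weight one Eisenstein series, relying on Khuri-Makdisi [KM], until they span. For $X_{ns}^+(p)$ and dense series this means about $p^2$ traces of about $p^2$ products, each of size $p^2$, followed by linear algebra. The link between such products and Manin symbols is due to Borisov and Gunnells [BG].

Several auxiliary ideas are borrowed:

- Fundamental polygons are used as in [Ku, PS]. Baït and Page [BP] give a related quasi-linear method for Shimura curves.
- The unbalanced first moment in §5 is standard for twisted $L$-values; see for example [Ch].
- The random Hankel matrix is a form of the preconditioner of [KS].
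- Sampling on a low horocycle follows Hejhal [He].

The new points are the equivariant expansion of §4 and the fact that one very short symbol suffices for the whole space.

### 1.4. Organization

Section 2 fixes notation. Section 3 gives fast coordinates on modular symbols. Section 4 constructs $\Phi$ and gives a criterion for its surjectivity. Section 5 shows that a short random symbol satisfies this criterion. Section 6 contains the algorithms, and Section 7 the applications.

## 2. Setup and Notation

### 2.1. Congruence Subgroups

Let $I_0$ and $I_1$ be the indices of $B_{\mathfrak h}$ and $G_1$, so that $I=I_0I_1$. Set

$$\Gamma'=\{\gamma\in SL_2(\mathbb Z):\ \gamma \bmod N_0\in B_{\mathfrak h},\ \gamma\equiv1 \bmod m\},\qquad S=S_k(\Gamma').$$

The space $S$ appears only in proofs and is never computed.

An element of $SL_2(\mathbb Z/m\mathbb Z)$ acts on forms and symbols for $\Gamma'$ through a lift to $SL_2(\mathbb Z)$ that is trivial modulo $N_0$. Any lift lying in $B_{\mathfrak h}$ modulo $N_0$, such as $u$, gives the same action.

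### 2.2. Modular Forms

We use the action $f|\alpha=(\det\alpha)^{k-1}(cz+d)^{-k}f(\alpha z)$.

There is a right action $*$ of $GL_2(\mathbb Z/N\mathbb Z)$ on the forms of level $\Gamma(N)$ with coefficients in $\mathbb Q(\zeta_N)$. The subgroup $SL_2$ acts by the slash operator, and $\delta_d$ acts on coefficients by $\sigma_d:\zeta_N\mapsto\zeta_N^d$ [BN, Zy]. By definition, $S_k(G)$ is the space of cusp forms fixed by $G$. Galois descent gives $S_k(G)\otimes\mathbb C=S_k(\Gamma)$.

The cusp forms fixed by $B_{\mathfrak h}$ are the elements $\sum a_nq^n$ of $S$ with $a_n\in\mathbb Q(\zeta)$. The group $GL_2(\mathbb Z/m\mathbb Z)$ acts on these, and $S_k(G)$ is the part fixed by $G_1$.

Let $P=\{\delta_du^b\}$ be the stabilizer of the first basis vector. Let $\mathcal R$ be a set of representatives for $G_1\backslash GL_2(\mathbb Z/m\mathbb Z)/P$. Its elements correspond to the orbits of $G_1$ on primitive vectors, so counting orbits gives

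$$|\mathcal R|\cdot m\phi(m)=sI_1.\tag{2.2.1}$$

**Lemma 2.2.2.** *Let $L_0=\lceil kmI_0/12\rceil$. A form $F\in S_k(G)$ is determined by the coefficients $a_n(F*g)$ with $n\le L_0$ and $g\in\mathcal R$.*

*Proof.* Suppose these coefficients vanish. Since

$$a_n(F*g\delta_du^b)=\zeta^{bn}\sigma_d(a_n(F*g)),$$

they vanish for every $g\in GL_2(\mathbb Z/m\mathbb Z)$. The level one form $\prod_{\gamma\in\Gamma\backslash SL_2(\mathbb Z)}F|\gamma$ has weight $kI$. At least $I_1$ of its factors vanish to order greater than $L_0/m$ in $e^{2\pi iz}$. Its order of vanishing therefore exceeds $kI/12$, so it is zero. ∎

## 3. Modular Symbols

### 3.1. Manin Symbols and the Pairing

Let $V$ be the module of homogeneous polynomials of degree $k-2$ in $\mathbb Z[X,Y]$. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ sends $v$ to $v(dX-bY,-cX+aY)$. The group $\mathbb M_k(\Gamma)$ consists of the $\Gamma$-coinvariants of $V\otimes\operatorname{Div}^0(\mathbb P^1(\mathbb Q))$, modulo torsion. We put

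$$\langle f,v\{\alpha,\beta\}\rangle=\int_\alpha^\beta f(z)v(z,1)\,dz,$$

so that $\langle f|g,y\rangle=\langle f,gy\rangle$. We use three facts from [Me, §1].

**(M1)** The Manin symbols $[v,g]=g(v\{0,\infty\})$ depend only on $v$ and $\Gamma g$. They generate $\mathbb M_k(\Gamma)$, with relations given by reversing edges and by the triangles of the Farey tessellation. Continued fractions write a symbol described by integers of size $H$ as a sum of $O(\log H)$ Manin symbols, with coefficients of size $H^{O(1)}$.

**(M2)** Over $\mathbb Q$, the boundary term $v\{a/c\}$ vanishes if $v(a,c)=0$. For $k=2$ it depends only on $v$ and the class of the cusp. A symbol with zero boundary is called *cuspidal*.

**(M3)** The matrix $\eta=\operatorname{diag}(1,-1)$ normalizes $\Gamma'$. Every complex functional on the cuspidal symbols for $\Gamma'$ has the form $y\mapsto\langle f_1,y\rangle+\langle f_2,\eta y\rangle$ with $f_1,f_2\in S$.

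### 3.2. Efficient Computation of Coordinates

We can tabulate the cosets of $G_1\cap SL_2$ in $SL_2(\mathbb Z/m\mathbb Z)$, and the classes of bottom rows modulo $N_0$, in time $\tilde O(m^3+N_0^2)$. After this, identifying a coset $\Gamma g$ takes polylogarithmic time.

**Lemma 3.2.1.** *There are homomorphisms $\psi_1,\dots,\psi_{D'}:\mathbb M_k(\Gamma)\to\mathbb Z$, with $D'=O(I)$, that span the dual of $\mathbb M_k(\Gamma)\otimes\mathbb Q$ and have the following property. Given a combination of Manin symbols with coefficients at most $H$, all their values can be computed in time $I\log^{O(1)}(NH)$. These values have size $HN^{O(1)}$.*

*Proof.* The transfer to $\Gamma''=\Gamma\cap\Gamma(3)$ is injective over $\mathbb Q$, and it replaces each Manin symbol by at most $24$ others. So we may work with $\Gamma''$. This group acts freely on the edges and the triangles of the Farey tessellation.

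By Selberg's theorem, the coset graphs of congruence subgroups with respect to fixed generators are expanders [Lu, Chapter 4]. Hence a breadth-first spanning tree of the dual graph of the quotient triangulation has depth $O(\log N)$. Lift the triangles along this tree. They form a fundamental polygon whose vertices and side pairings are described by integers of size $N^{O(1)}$.

Write the given symbol as an assignment of elements of $V$ to the edges of these triangles. Moving outwards from the root, use the relation of each non-root triangle to push the coefficient of its parent edge onto its other two edges. Then use the side pairings to move all coefficients onto one side of each pair. This takes $O(I)$ operations.

By (M1), this process identifies $\mathbb M_k(\Gamma'')\otimes\mathbb Q$ with $V_{\mathbb Q}^t/W$. Here $t$ is the number of pairs of sides, and $W$ comes from the relation of the root triangle, so $\dim W\le k-1$. Eliminate $\dim W$ pivot coordinates and multiply by the corresponding minor. This takes $O(I)$ further operations and gives the $\psi_i$. ∎

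**Remark 3.2.2.** For $k=2$ we have $W=0$. The coordinate attached to a pair of sides is then supported on those sides and on the tree paths leading to them. So each $\psi_i$ is nonzero on only $O(\log N)$ cosets.

## 4. Hecke Operators and Universal Expansions

### 4.1. The Grading of the Hecke Algebra

Let $\Delta_n$ be the set of integer matrices of determinant $n$ that are congruent to $\operatorname{diag}(1,n)$ modulo $m$, and are upper triangular with first entry in $\mathfrak h$ modulo $N_0$. Summing over $\Gamma'\backslash\Delta_n$ defines an operator $T_n$ on forms and on symbols.

By [Sh, Theorem 3.34 and Proposition 3.36], these operators commute, and a set of representatives is

$$s_a\begin{pmatrix}a&bm\\0&d\end{pmatrix},\qquad ad=n,\quad a>0,\quad (a,N)=1,\quad 0\le b<d,\tag{4.1.1}$$

where $s_a\in SL_2(\mathbb Z)$ is congruent to $\operatorname{diag}(a^{-1},a)$ modulo $N$. It follows that $a_1(T_nf)=a_n(f)$ for $f\in S$.

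On functionals we put $T_n\psi=\psi\circ T_n$ and $(\psi|\gamma)(y)=\psi(\gamma y)$.

**Definition 4.1.2.** Let $d$ be a unit modulo $m$. A linear map $A$ between spaces of forms or functionals for $\Gamma'$ has *degree $d$* if

$$A(f|\gamma)=(Af)|\delta_d^{-1}\gamma\delta_d\qquad\text{for all }\gamma\in SL_2(\mathbb Z/m\mathbb Z).$$

In that case we set $A^Gf=A(f|\gamma_d)$ for $\Gamma$-invariant $f$. This does not depend on the choice of $\gamma_d$.

Degrees multiply under composition. If $(r,m)=1$, reduction modulo $m$ and modulo $N_0$ gives

$$\gamma\Delta_r=\Delta_r\gamma',\qquad\text{where }\gamma'\text{ lifts }\delta_r^{-1}\gamma\delta_r.\tag{4.1.3}$$

So $T_r$ has degree $r$. For a prime $r\nmid N$, the matrices in $\gamma_r\Delta_r$ reduce into $G$, and $T_r^G$ is the Hecke operator computed in [As].

**Lemma 4.1.4.** *The map $A^G$ preserves $\Gamma$-invariance, and $(BA)^G=B^GA^G$.*

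*Proof.* Let $A$ and $B$ have degrees $d$ and $e$, and put $g_d=\gamma_d\delta_d\in G_1$. For $\gamma\in G_1\cap SL_2$,

$$(A^Gf)|\gamma=A(f|\gamma_d\delta_d\gamma\delta_d^{-1})=A\big(f|(g_d\gamma g_d^{-1})\gamma_d\big)=A^Gf.$$

Similarly, $B^GA^Gf=BA(f|\gamma_d\delta_d\gamma_e\delta_d^{-1})$. The matrix in this expression, multiplied on the right by $\delta_{de}$, equals $g_dg_e\in G_1$. It is therefore a valid choice of $\gamma_{de}$. ∎

Let $\mathbb T\subseteq\operatorname{End}(S)$ be the $\mathbb C$-algebra generated by all the $T_n$. For $d\in\mathbb Z/m\mathbb Z$, let $\mathbb T_d$ be the span of the $T_r$ with $r\equiv d$.

**Lemma 4.1.5.**

1. *The map $t\mapsto a_1\circ t$ is an isomorphism $\mathbb T\to S^\vee$. It carries $\mathbb T_d$ onto the space of functionals $\varphi$ satisfying $\varphi(f|u)=\zeta^d\varphi(f)$.*
2. *We have $\mathbb T=\bigoplus_d\mathbb T_d$, and $\mathbb T'=\bigoplus_{(d,m)=1}\mathbb T_d$ is a subalgebra.*
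3. *The rule $t\mapsto t^G$, extended linearly, is an algebra homomorphism $\mathbb T'\to\operatorname{End}S_k(\Gamma)$.*

*Proof.* If $a_1\circ t=0$, then $a_n(tf)=a_1(tT_nf)=0$ for all $n$ and $f$, so $t=0$. The functionals $a_n=a_1\circ T_n$ span $S^\vee$, and $a_n(f|u)=\zeta^na_n(f)$. This proves (1) and the direct sum decomposition.

Let $t\in\mathbb T_d$ and $t'\in\mathbb T_e$ with $d,e$ units. Then $tt'$ has degree $de$, so $tt'(f|u)=(tt'f)|u^{de}$. By (1), $tt'\in\mathbb T_{de}$. Part (3) follows from Lemma 4.1.4. ∎

### 4.2. An Equivariant Expansion

Fix an integral cuspidal symbol $x$ for $\Gamma'$. For a unit $d$ and a complex functional $\psi$ on $\mathbb M_k(\Gamma')$, define

$$x_d=\sum_{b\bmod m}\zeta^{-db}u^bx,\qquad \Theta_d(\psi)=\sum_{n\ge1}\psi(T_nx_d)q^n.$$

Merel's expansion, formed with $x$ itself, need not respect the action of $SL_2(\mathbb Z/m\mathbb Z)$. Replacing $x$ by $x_d$ repairs this.

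**Proposition 4.2.1.** *The series $\Theta_d(\psi)$ lies in $S$. The map $\Theta_d$ has degree $d$ and commutes with every $T_n$.*

*Proof.* The symbols $T_nx_d$ are cuspidal, so by (M3) there are two cases to consider.

First let $\psi=\langle f,\cdot\rangle$. The functional $h\mapsto\langle h,x_d\rangle$ is multiplied by $\zeta^d$ when $h$ is replaced by $h|u$. By Lemma 4.1.5 it equals $a_1\circ\Pi_d$ for a unique $\Pi_d\in\mathbb T_d$. Then $\psi(T_nx_d)=a_1(\Pi_dT_nf)=a_n(\Pi_df)$, so

$$\Theta_d(\langle f,\cdot\rangle)=\Pi_df.\tag{4.2.2}$$

All three claims follow in this case.

Now let $\psi=\langle f,\eta\,\cdot\rangle$. The matrix $\eta$ normalizes each $\Delta_n$, and $\eta x_d=(\eta x)_{-d}$. Hence $\Theta_d(\psi)=\Pi'f$ for some $\Pi'\in\mathbb T_{-d}$ independent of $f$. Replacing $\psi$ by $T_n\psi$ replaces $f$ by $T_nf$. Replacing $\psi$ by $\psi|\gamma$ replaces $f$ by $f|\delta_{-1}\gamma\delta_{-1}$. The degree is therefore $(-d)(-1)=d$. ∎

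### 4.3. Descent to $\mathbb Q$ and Surjectivity

Let $\lambda:\mathbb T'\to\mathbb C$ be an algebra homomorphism. Extend it by zero to the remaining $\mathbb T_d$. By Lemma 4.1.5, the series

$$h_\lambda=\sum_{(r,m)=1}\lambda(T_r)q^r$$

lies in $S$ and satisfies $a_1(th_\lambda)=\lambda(t)$.

Moreover, $th_\lambda=\lambda(t)h_\lambda$ for $t\in\mathbb T'$. At indices prime to $m$, this holds because $\lambda$ is multiplicative. At the other indices both sides vanish, because an operator of unit degree permutes the eigenspaces of $u$ whose eigenvalues are primitive $m$-th roots of unity.

**Definition 4.3.1.** The symbol $x$ is *generic* if $\langle h_\lambda,x\rangle\ne0$ for every $\lambda$.

This condition does not involve $G_1$. For $g\in GL_2(\mathbb Z/m\mathbb Z)$, choose $\gamma_{d,g}\in SL_2(\mathbb Z/m\mathbb Z)$ with $\gamma_{d,g}\delta_d\in G_1g$.

**Theorem 4.3.2.** *Let $\Phi=\sum_{(d,m)=1}\Theta_d^G$.*

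1. *If $\psi:\mathbb M_k(\Gamma)\to\mathbb Z$, then $\Phi(\psi)\in S_k(G)$, and*
$$a_n(\Phi(\psi)*g)=\sum_{(d,m)=1}\ \sum_{b\bmod m}\zeta^{-db}\,\psi(\gamma_{d,g}T_nu^bx).\tag{4.3.3}$$
2. *We have $\Phi T_r^G=T_r^G\Phi$ whenever $(r,m)=1$.*
3. *If $x$ is generic, then $\Phi(\psi_1),\dots,\Phi(\psi_{D'})$ span $S_k(G)$.*

*Proof.* (1) Since $\psi$ is integer valued, $\sigma_d\Theta_1(\psi)=\Theta_d(\psi)$. Together with Proposition 4.2.1, this gives

$$\Theta_1(\psi)*\gamma\delta_d=\Theta_d(\psi|\gamma).$$

So $\Theta_1(\psi)$ is fixed by $G_1\cap SL_2$, and $\Phi(\psi)$ is its trace over $(G_1\cap SL_2)\backslash G_1$. Hence $\Phi(\psi)$ is fixed by $G_1$. The form $\Phi(\psi)*g$ is the corresponding sum over $(G_1\cap SL_2)\backslash G_1g$, which is (4.3.3).

(2) This follows from Proposition 4.2.1 and Lemma 4.1.4.

(3) Let $\Pi=\sum_d\Pi_d\in\mathbb T'$. By (4.2.2), $\Phi(\langle f,\cdot\rangle)=\Pi^Gf$ for every $f\in S_k(\Gamma)$.

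Pairing a form with $x_d$ gives $m$ times the pairing of $x$ with the part of the form supported on $n\equiv d$. Since $h_\lambda$ is supported on units,

$$\lambda(\Pi)=\sum_{(d,m)=1}\langle h_\lambda,x_d\rangle=m\langle h_\lambda,x\rangle\ne0$$

for every $\lambda$. Thus $\Pi$ is a unit of the finite dimensional commutative algebra $\mathbb T'$, and $\Pi^G$ is invertible by Lemma 4.1.5.

So the forms $\Phi(\psi_i)$ span $S_k(\Gamma)$ over $\mathbb C$. They lie in the $\mathbb Q$-structure $S_k(G)$, and therefore span it over $\mathbb Q$. ∎

## 5. Short Generic Symbols

A random combination of all cuspidal symbols is generic, but it is far too long to use. A fixed short symbol may fail to be generic, because a central $L$-value may vanish. We show that polylogarithmically many random paths are enough.

### 5.1. Periods along a Random Path

Write $e(t)=e^{2\pi it}$, and let $\tau(n)$ be the number of divisors of $n$.

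**Proposition 5.1.1.** *Let $h=\sum a_ne(nz)\in S_k(\Gamma_0(Q),\chi)$, with $a_1=1$ and $|a_n|\le\tau(n)n^{(k-1)/2}$. Let $M\ge Q^4$ be a prime that is sufficiently large in terms of $k$. Put $c=QM$ and*

$$\Lambda(j)=\int_0^\infty h(j/c+iy)\,y^{k-2}\,dy.$$

*Choose $j$ uniformly in $(\mathbb Z/c\mathbb Z)^\times$. Then choose $j'$ uniformly among the units congruent to $j$ modulo $Q$. We have*

$$\Pr[\Lambda(j)\ne\Lambda(j')]\gg(\log c)^{-5}.$$

*Proof.* Let $\bar j$ be the inverse of $j$ modulo $c$. Modularity gives

$$h(j/c+iy)=\chi(\bar j)\Big(\frac{i}{cy}\Big)^k\,h\Big(-\frac{\bar j}{c}+\frac{i}{c^2y}\Big).$$

Split the integral at $y=1/Y$, where $Y\ge c$. This yields

$$\Lambda(j)=\sum_n\alpha_ne(nj/c)+\chi(\bar j)\sum_n\beta_ne(-n\bar j/c),$$

with

$$\alpha_n=a_n\int_{1/Y}^\infty e^{-2\pi ny}y^{k-2}dy,\qquad \beta_n=i^kc^{2-k}\frac{a_n}{2\pi n}e^{-2\pi nY/c^2}.$$

In particular,

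$$\alpha_n\ll\frac{\tau(n)}{\sqrt n}e^{-n/Y},\qquad \beta_n\ll\frac{\tau(n)}{\sqrt n}e^{-nY/c^2},\qquad \alpha_1=\frac{(k-2)!}{(2\pi)^{k-1}}+O(1/Y).$$

*Second moment.* Take $Y=c$ and cut both sums into blocks of length $c$. Apply Parseval's identity modulo $c$ to each block, using $\sum_{n\le X}\tau(n)^2/n\ll\log^4X$. The contributions of successive blocks decay geometrically, so

$$\mathbb E|\Lambda(j)|^2\ll\frac c{\phi(c)}\log^4c\ll\log^5c.\tag{5.1.2}$$

*First moment.* Take $Y=c^{3/2}$ and condition on $j$ modulo $Q$. Then $\chi(\bar j)$ is fixed, and $j$ is uniform among the units modulo $M$.

The mean of $e((n-1)j/c)$ is $O(1/M)$ unless $n\equiv1\bmod M$. We bound the terms with $n\equiv 1 \bmod M$ and $n>1$ trivially. The mean of $e(-(n\bar j+j)/c)$ is $O(M^{-1/2})$, by Weil's bound for Kloosterman sums. Since $c\le M^{5/4}$, we obtain

$$\mathbb E[\Lambda(j)e(-j/c)]=\alpha_1+O\big(c^{3/4+\epsilon}M^{-1}+c^{1/4+\epsilon}M^{-1/2}\big)=\alpha_1+O(M^{-1/20}).$$

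Given their common class modulo $Q$, the variables $j$ and $j'$ are independent, and the mean of $e(-j/c)$ is $O(1/M)$. Hence

$$\mathbb E[\Lambda(j')e(-j/c)]\ll M^{-1}\log^{5/2}c.$$

It follows that $\mathbb E|\Lambda(j)-\Lambda(j')|\gg1$. The proposition now follows from (5.1.2) and the Cauchy–Schwarz inequality. ∎

### 5.2. Construction of the Symbol

Put $Q=Nm$, and choose a prime $M=N^{O(1)}$ as in Proposition 5.1.1. Such a prime can be found by random trials in polylogarithmic time. For $0<j<c$ prime to $c$, set

$$y_j=(NM\cdot X-jY)^{k-2}\Big\{\frac j{NM},\infty\Big\}.$$

If $j\equiv j'\bmod Q$, then $y_j-y_{j'}$ is cuspidal by (M2). Indeed, the boundary terms at $\infty$ cancel. The other two terms vanish when $k>2$. When $k=2$ they cancel, because the two cusps are $\Gamma(N)$-equivalent.

**Theorem 5.2.1.** *Let $C$ be a sufficiently large constant, and put $r=\lceil C\log^6N\rceil$. Choose independent pairs $(j_i,j_i')$ as in Proposition 5.1.1, and independent uniform integers $w_i\in[1,CN^3]$. Then*

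$$x=\sum_{i=1}^rw_i(y_{j_i}-y_{j_i'})$$

*is generic with probability at least $0.95$.*

*Proof.* Fix $\lambda$ and put $h(z)=h_\lambda(mz)$. This is a form on $\Gamma_1(Q)$. The change of variable turns (4.1.1) into the usual representatives for the Hecke operators of level $Q$.

So $h$ is a normalized eigenform for all operators of index prime to $m$, and its other coefficients vanish. It has a nebentypus, because $\ell^{k-1}\langle\ell\rangle=T_\ell^2-T_{\ell^2}$ for primes $\ell\nmid Q$.

We also have $|a_n(h)|\le\tau(n)n^{(k-1)/2}$. At good primes this is Deligne's bound [De]. At a prime $\ell\mid N_0$, newform theory [Li] together with Deligne's bound shows that every eigenvalue of $U_\ell$ has absolute value at most $\ell^{(k-1)/2}$.

Now $\langle h_\lambda,y_j\rangle$ equals $\Lambda(j)$ times a nonzero constant independent of $j$. By Proposition 5.1.1, all $r$ differences pair to zero with $h_\lambda$ with probability at most $\exp(-c_0r/\log^5N)$, for some constant $c_0>0$. If some difference pairs nontrivially, then the random combination pairs to zero with probability $O(1/(CN^3))$.

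There are at most $\dim S=O(N^3)$ homomorphisms $\lambda$, so a union bound completes the proof. ∎

## 6. Computation of $q$-expansions

### 6.1. Expansions from Modular Symbols

We represent elements of $\mathbb Z[\zeta]$ by polynomials modulo $X^m-1$. Let $D=\dim S_k(\Gamma)$. It is given by the usual dimension formula, once cusps and elliptic points have been counted in the coset table.

**Algorithm 6.1.1.** $\operatorname{Expansions}(G,L,g)$.

**Input:** the group $G$, a precision $L$, and an element $g\in GL_2(\mathbb Z/m\mathbb Z)$.

**Output:** the first $L$ coefficients of $F_1*g,\dots,F_D*g$, where $F_i\in S_k(G)$.

1. Choose $x$ as in Theorem 5.2.1. Choose independent uniform integers $t_2,\dots,t_{D+D'}\in[1,100D]$. These choices are reused for every $g$ and $L$.
2. For $n\le L$ and $a\bmod m$, initialize an array $Z_{n,a}=0$ indexed by Manin symbols for $\Gamma$.
3. For each $n\le L$, each unit $d$, each $b\bmod m$, and each matrix $\alpha$ in (4.1.1), expand $\gamma_{d,g}\alpha u^bx$ into Manin symbols. Add the result to $Z_{n,-db}$.
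4. For each pair $(n,a)$, compute the vector $(\psi_j(Z_{n,a}))_j$ and multiply it by the $D\times D'$ matrix $(t_{i+j})$.
5. Return the $i$-th entry of this product as the coefficient of $\zeta^aq^n$ in $F_i*g$.

**Theorem 6.1.2.** *Algorithm 6.1.1 is correct, and the $F_i$ form a basis with probability at least $9/10$. Given the coset tables, it takes time $\tilde O(m^2L^2+ImL)$. For every $n$ and $g$, the coefficient $a_n(F_i*g)$ has size $(Nn)^{O(1)}$.*

*Proof.* By (4.3.3), the algorithm computes the forms

$$F_i=\sum_jt_{i+j}\Phi(\psi_j).$$

Suppose that $x$ is generic, so that the $\Phi(\psi_j)$ span $S_k(G)$. Regard the $t_i$ as variables, ordered lexicographically with larger indices first. The minor of $(t_{i+j})$ with columns $j_1<\dots<j_D$ has leading monomial $\prod_it_{i+j_i}$. These monomials are distinct, so the maximal minors are linearly independent.

By the Cauchy–Binet formula, the determinant of the $F_i$ with respect to a basis is a nonzero polynomial of degree $D$ in the $t_i$. By the Schwartz–Zippel lemma, it vanishes at our choice with probability at most $1/100$.

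The lifts of the $\gamma_{d,g}$ and the matrices $s_a$ can be chosen with entries of size $N^{O(1)}$. There are $O(L^2)$ matrices (4.1.1) with $n\le L$. So step 3 treats $O(rm^2L^2)$ paths, each in polylogarithmic time by (M1).

In step 4, each of the $mL$ arrays costs $\tilde O(I)$. This follows from Lemma 3.2.1 and from the fact that multiplication by a Hankel matrix is a polynomial multiplication.

Finally, the size bound follows from (4.3.3), (M1) and Lemma 3.2.1. ∎

**Corollary 6.1.3.** *The coefficients listed in Lemma 2.2.2 can be computed for a basis of $S_k(G)$ in time $\tilde O(s^2I^2)$.*

*Proof.* Run the algorithm for each $g\in\mathcal R$, with $L=L_0\ll mI_0$. Including the tables, the cost is

$$\tilde O\big(|\mathcal R|(m^4I_0^2+Im^2I_0)+m^3+N_0^2\big).$$

By (2.2.1), $m^2\le|\mathcal R|m^2=\tilde O(sI_1)$. Also $N_0\le I_0$. The bound follows. ∎

### 6.2. Large Precision

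Algorithm 6.1.1 is quadratic in $L$. However, once short expansions are known at all cusps, they can be extended in quasi-linear time.

We use the following theorem of Moroz [Mo]. A polynomial of degree $n$ with coefficients of size at most $2^B$ can be evaluated at $n$ points of the unit disc, with error $2^{-B}$, in $nB\log^{O(1)}(nB)$ bit operations.

**Theorem 6.2.1.** *Let $N_0=1$. The first $L$ coefficients of a basis of $S_k(G)$ can be computed in time $\tilde O(s^2I^2+INL)$.*

*Proof.* Let $B=C\log(NL)$, where $C$ is a large constant. Compute the expansions $F_i*g$, for $g\in\mathcal R$, to precision $L_1=\lceil NB\rceil$. As in Corollary 6.1.3, this costs $\tilde O(s^2I^2)$. Now fix one of the forms, $F=F_i$.

Let $K$ be the least power of two exceeding $LB$, and put $z_j=Nj/K+iN/L$. For $n\le L$ and each unit $d$,

$$\frac1K\sum_{j\bmod K}(F*\delta_d)(z_j)\,e(-nj/K)=\sum_{n'\equiv n\bmod K}\sigma_d(a_{n'}(F))\,e^{-2\pi n'/L}.$$

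By the size bound in Theorem 6.1.2, the terms with $n'\ne n$ contribute at most $(NL)^{-10}$. So these $\phi(N)K$ values, known to $O(B)$ bits, give all the conjugates of the $a_n(F)$ by fast Fourier transforms.

To compute one value, write $z_j=\gamma z$, with $\gamma\in SL_2(\mathbb Z)$ and $z$ in the standard fundamental domain. The automorphy factor has size $(NL)^{O(1)}$. Using the coset table, write $\delta_d\gamma\in Gg\delta_eu^b$ with $g\in\mathcal R$. We must then evaluate the series $\sigma_e(F*g)$ at $\zeta^be(z/N)$.

This point has absolute value at most $e^{-5/N}$. Truncating the series after $L_1$ terms therefore gives an error of at most $(NL)^{O(1)}e^{-4B}$.

In total we evaluate $|\mathcal R|\phi(N)$ polynomials of degree $L_1$, whose complex coefficients are obtained by Fourier transforms of length $N$. The total number of evaluations is $\phi(N)K$. By [Mo] and (2.2.1), this costs

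$$\tilde O(|\mathcal R|N^2+NL)=\tilde O(sI+NL).$$

Finally, a Fourier transform of length $N$ followed by rounding gives the integers $\operatorname{Tr}(a_n\zeta^{-j})$. The identity

$$Na_n=\sum_{j\bmod N}\operatorname{Tr}(a_n\zeta^{-j})\,\zeta^j$$

then gives the expansion of $NF$ exactly. Repeating this for the $D=O(I)$ forms proves the theorem. ∎

## 7. Applications

### 7.1. Cartan Groups and Groups of Prime Level

The invariant $s$ is multiplicative over coprime levels. It cannot increase on passing to a subgroup, and on passing to an overgroup it grows by at most the index.

Scalars and non-split Cartan groups act freely on primitive vectors, so they have $s=1$. The split Cartan group modulo $\ell^n$ has $2n+1$ orbits on primitive vectors, and its order is less than the number of such vectors. Hence it has $s\le2n+1$. Adjoining the Cartan involutions costs a factor of at most $2$ for each prime. This gives the table in §1.2.

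*Proof of Corollary 1.2.5.* We use the classification of subgroups of $GL_2(\mathbb F_p)$ [Se, §2].

If $p\nmid|G|$, then either $G$ lies in the normalizer of a Cartan subgroup, or its projective image has order at most $60$. In both cases $s\le60$, and Theorem 1.2.3 applies. If $G$ contains $SL_2(\mathbb F_p)$, then the level is one.

In the remaining case, after conjugation, $G$ is upper triangular and contains $u$. Then $\Gamma$ is also the congruence subgroup of some $B_{\mathfrak h}$, and only the $\mathbb Q$-structure differs.

Choose diagonal matrices $\gamma_d\in SL_2(\mathbb F_p)$ with $\gamma_d\delta_d\in G$. The map $d\mapsto\gamma_d$ is a homomorphism modulo $\Gamma$. Let $H$ be its kernel and $h$ the index of $H$. The Gauss period $\vartheta=\sum_{d\in H}\zeta_p^d$ generates a normal basis of $\mathbb Q(\zeta_p)^H$. Hence

$$f\longmapsto\sum_{d\in\mathbb F_p^\times/H}\sigma_d(\vartheta)\,f|\gamma_d$$

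is an injection $S_k(B_{\mathfrak h})\to S_k(G)$, and so an isomorphism by dimension. We return the coefficients in this normal basis.

The Galois conjugates of a form in $S_k(G)$ are its translates by $h$ distinct cosets of $\Gamma$. By the argument of Lemma 2.2.2, precision $L=\lceil kI/(12h)\rceil$ therefore suffices.

Now apply Algorithm 6.1.1 to $B_{\mathfrak h}$, with $m=1$. Diamond operators commute with $\mathbb T$ and with $\eta$, so the proof of Proposition 4.2.1 gives $\Phi(\psi)|\gamma_d=\Phi(\psi|\gamma_d)$. We thus repeat step 4 with each of the $h$ permutations of the arrays given by the $\gamma_d$. The total cost is $\tilde O(p^2+L^2+hIL)=\tilde O(I^2)$. ∎

### 7.2. A Closed Formula for $X_{ns}(p)$ and $X_{ns}^+(p)$

Let $k=2$, let $m=N=p$ be an odd prime, and let $\varepsilon\in\mathbb F_p$ be a non-square. Put $J=\left(\begin{smallmatrix}0&\varepsilon\\1&0\end{smallmatrix}\right)$, and take $\mathbb F_p[J]^\times$ as the non-split Cartan subgroup. The map $y\mapsto y^{-1}Jy$ identifies the cosets of its congruence subgroup with

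$$\mathcal A=\{A\in M_2(\mathbb F_p):\ \operatorname{tr}A=0,\ \det A=-\varepsilon\}.$$

A functional $\psi$ is then a function on $\mathcal A$ satisfying the Manin relations. It belongs to the normalizer exactly when $\psi(-A)=\psi(A)$.

**Corollary 7.2.1.** *Write $T_nx=\sum_yc_n(y)[y]$ in terms of Manin symbols, with $y\in SL_2(\mathbb F_p)$. For $p\nmid n$,*

$$a_n(\Phi(\psi))=\sum_{A\in\mathcal A}\psi(A)\sum_yc_n(y)\,\zeta^{\,n(yAy^{-1})_{11}}.$$

*After a precomputation of cost $\tilde O(p^3)$, each form $\Phi(\psi_i)$ can be computed to the Sturm bound in time $\tilde O(p^2)$. This is quasi-linear in the genus.*

*Proof.* By (4.1.3), $T_nu^{nb}x=u^bT_nx$. Substituting $nb$ for $b$ in (4.3.3) gives

$$a_n=\sum_{d,b}\zeta^{-ndb}\,\psi(\gamma_du^bT_nx).$$

Choose $\gamma_d\delta_d$ in the Cartan subgroup. Then

$$(\gamma_du^b)^{-1}J(\gamma_du^b)=\begin{pmatrix}-bd&\varepsilon/d-b^2d\\ d&bd\end{pmatrix}.$$

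As $(d,b)$ varies, this matrix runs through $\mathcal A$ exactly once. The formula follows.

Here $|\mathcal R|=1$ and $L_0=\lceil p/6\rceil<p$. The symbols $T_nx$ with $n\le L_0$ have $\tilde O(p^2)$ terms in total. By Remark 3.2.2, each $\psi_i$ has support of size $O(\log p)$. This gives the time bound. ∎

### 7.3. Factors of the Jacobian

Let $x$ be generic. The operators $T_r^G$ with $(r,N)=1$ commute, and $\Phi$ is surjective and equivariant for them. So $\Phi$ maps each generalized eigenspace of functionals onto the corresponding space of forms.

In weight two, the decomposition of modular symbols computed in [As] therefore gives the rational differentials on the corresponding factors of the Jacobian directly, by (4.3.3). No twisting operators and no linear algebra over a number field are needed.
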